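\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
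\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The Wulff constant for minimal submanifolds]{The optimal order of the Wulff constant for minimal submanifolds in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal factors, the best constant in the Wulff inequality of Du, Yi and Zhao for $n$-dimensional minimal submanifolds of $\R^{n+m}$. For all $n$ and $m$ it is comparable to $1/\min\{\sqrt n,\log(2+m/n)\}$. The conjectured value $1$ is incorrect whenever $n\geq2$ and $m\geq1$. If the smallest projection of the Wulff shape is replaced by its smallest central section, then the inequality holds with a constant independent of the dimension, the codimension and the weight.
\end{abstract}
\maketitle

\section{Introduction}
The question whether minimal submanifolds satisfy the Euclidean isoperimetric inequality goes back to Carleman \cite{Car}. Allard \cite{All} and Michael and Simon \cite{MS} proved such an inequality with a nonsharp constant, and Almgren \cite{Alm} obtained the sharp constant for area minimizers. Brendle \cite{Bre} used the ABP method to reach the sharp constant for all minimal submanifolds of codimension at most two, and Han and Xu \cite{HX} recently extended this to codimension at most four. Sharp $L^p$ Sobolev inequalities are now known in every codimension for $2\leq p<n$, by Xu and Zhu \cite{XZ} (see also Case and Mengesha \cite{CM}), but this range does not include the isoperimetric case $p=1$.

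Du, Yi and Zhao \cite{DYZ} asked the same question for Wulff's anisotropic version of the isoperimetric inequality (for the flat case see \cite{Tay}).

\begin{definition}
Let $n,m\geq1$, let $\W\subset\R^{n+m}$ be a convex body symmetric about the origin, and let $\Phi$ be its support function. For a compact smooth $n$-dimensional submanifold $\Sigma\subset\R^{n+m}$ with outward unit conormal $\nu$, put
\[
P_\Phi(\Sigma)=\int_{\partial\Sigma}\Phi(\nu)\,dS .
\]
Let $W^*$ be an $n$-dimensional orthogonal projection of $\W$ of least volume, and let $W_*$ be an $n$-dimensional central section of $\W$ of least volume, so that $|W_*|\leq|W^*|$. The \emph{Wulff constant} $\kappa_{n,m}$ is the largest number such that
\begin{equation}\label{wulff}
P_\Phi(\Sigma)\geq\kappa_{n,m}\,n|W^*|^{\frac1n}|\Sigma|^{\frac{n-1}{n}}
\end{equation}
for every such $\W$ and every minimal $\Sigma$.
\end{definition}

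Since $P_\Phi(W^*)=n|W^*|$, flat domains show that $\kappa_{n,m}\leq1$.

\begin{conjecture}[{\cite[Conjecture 1.4]{DYZ}}]\label{conj}
The inequality \eqref{wulff} holds with constant $1$.
\end{conjecture}

Du, Yi and Zhao verified this for $m\leq2$ when $\W$ is an ellipsoid or one of their long convex bodies, and Han and Xu \cite{HX} verified it for ellipsoids when $m\leq4$. For general $\W$, \cite[Theorem 1.11]{DYZ} gives $\kappa_{n,m}\geq(n+m)^{-1/2}$ if $m\leq2$, and a smaller bound if $m\geq3$. Using \cite{HX} in the same argument extends the bound $(n+m)^{-1/2}$ to $m\leq4$. We know of no better bound in the literature. In \cite[Remark 1.12]{DYZ} it is asked whether the constant can at least be made independent of $n$ and $m$.

Our first result says that it can, once the projection $W^*$ is replaced by the section $W_*$.

\begin{theorem}\label{thm:section}
There is a universal constant $c>0$ with the following property. Let $\W\subset\R^{n+m}$ be a centrally symmetric convex body with support function $\Phi$. Let $\Sigma\subset\R^{n+m}$ be a compact $n$-dimensional submanifold, possibly with boundary, with mean curvature vector $H$. Then
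\begin{equation}\label{section-inequ}
P_\Phi(\Sigma)+\int_\Sigma\Phi(H)\geq c\,n|W_*|^{\frac1n}|\Sigma|^{\frac{n-1}{n}} .
\end{equation}
\end{theorem}

\begin{remark}
For an ellipsoid $|W_*|=|W^*|$. So for ellipsoids Conjecture \ref{conj} holds up to a universal factor in every codimension.
\end{remark}

Next we disprove Conjecture \ref{conj}, together with its weaker version for sections, and we measure the failure in low codimension.

\begin{theorem}\label{thm:false}
Let $n\geq2$ and $m\geq1$.
\begin{enumerate}[(i)]
\item There are smooth centrally symmetric convex bodies $\W\subset\R^{n+m}$, arbitrarily close to the unit ball, and minimal graphs $\Sigma$ over the unit ball of $\R^n$, such that
\[
P_\Phi(\Sigma)<n|W_*|^{\frac1n}|\Sigma|^{\frac{n-1}{n}} .
\]
In particular $\kappa_{n,m}<1$.
\item If $m\leq n/2$, then
\[
\binom{n+m}{m}^{-\frac1n}\leq\kappa_{n,m}\leq\Big\lfloor\frac nm\Big\rfloor^{-\frac{m}{4n}} .
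\]
Hence in this range $1-\kappa_{n,m}$ is comparable to $\frac mn\log\frac nm$.
\end{enumerate}
\end{theorem}

Our main result gives the order of the Wulff constant in every dimension and codimension.

\begin{theorem}\label{thm:order}
There are universal constants $c,C>0$ such that for all $n,m\geq1$,
\begin{equation}
\frac{c}{\min\{\sqrt n,\,\log(2+\frac mn)\}}\leq\kappa_{n,m}\leq\frac{C}{\min\{\sqrt n,\,\log(2+\frac mn)\}} .
\end{equation}
\end{theorem}

\begin{remark}
Thus \eqref{wulff} holds with a constant independent of the codimension, and the best such constant has order $n^{-1/2}$. No positive constant works for all $n$ and $m$, which answers the question of \cite[Remark 1.12]{DYZ} in the negative. We do not determine the exact value of $\kappa_{n,m}$, and we do not decide whether the constant $1$ is valid for balls and ellipsoids when $m\geq5$.
\end{remark}

To prove Theorem \ref{thm:section} we observe a random point of $\Sigma$ through Gaussian noise of decreasing size. This is Eldan's stochastic localization \cite{Eld}, in the form described in \cite{EAM}. The volume of $\Sigma$ bounds the information gained from above. The first variation formula bounds it from below, as in the van Trees inequality of statistics. The boundary terms are controlled with the help of a second localization driven by the same Brownian motion, a coupling used by Eldan and Mikulincer \cite{EM}. Entropy along the heat flow was also used recently by De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR}, for the different problem in which the area functional itself is anisotropic. For Theorem \ref{thm:order} we show that $1/\kappa_{n,m}$ is comparable to a volumetric projection constant of normed spaces. We estimate that constant from above by Pisier's $K$-convexity inequality \cite{Pis}, and from below by a construction inspired by Bourgain's example \cite{Bou} for the sharpness of that inequality.

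Section \ref{sec:convex} collects the convex geometry we need. Theorems \ref{thm:section}, \ref{thm:false} and \ref{thm:order} are proved in Sections \ref{sec:section}, \ref{sec:false} and \ref{sec:order}, respectively.

\section{Tools from Convex Geometry}\label{sec:convex}
Throughout, $N=n+m$, and $c,C$ are positive universal constants that may change from line to line. Convex bodies and ellipsoids are symmetric about the origin. We write $B^k$ for the closed unit ball of $\R^k$, $\Pi_E$ for the orthogonal projection onto a subspace $E$, and $g$ for a standard Gaussian vector. For a convex body $K$, $\|\cdot\|_K$ is its gauge and $h_K$ its support function. The least number of translates of $K'$ that cover $K$ is $\cN(K,K')$.

\begin{lemma}[Pisier {\cite[Corollary 7.16 and Theorem 2.5]{Pis}}]\label{pisier}
Let $K\subset\R^d$ be a convex body.
\begin{enumerate}[(a)]
\item There is an ellipsoid $\cE$ such that $\cN(K,t\cE)\leq e^{Cd/t}$ and $\cN(\cE,tK)\leq e^{Cd/t}$ for all $t\geq1$.
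\item Suppose that $\cE'\subset K\subset t\cE'$ for some ellipsoid $\cE'$. Let $\psi:\R^n\to\R^d$ be bounded and measurable, and put $Mz=\E[\ip gz\psi(g)]$. Then
\[
(\E\|Mg\|_K^2)^{1/2}\leq C\log(2t)\,(\E\|\psi(g)\|_K^2)^{1/2}.
\]
\end{enumerate}
\end{lemma}

We also use four standard inequalities. Central sections are the largest among parallel ones, by Brunn's theorem. So for convex bodies $K,K'$ and a subspace $E$,
\begin{equation}\label{brunn}
|K\cap E|\leq\cN(K,K')\,|K'\cap E| .
\end{equation}
For a convex body $K\subset\R^n$, Jensen's inequality in polar coordinates and Urysohn's inequality give
\begin{equation}\label{urysohn}
\frac{c}{\E\|g\|_K}\leq|K|^{\frac1n}\leq\frac Cn\,\E h_K(g).
\end{equation}
If $Z,Z'$ are centered Gaussian vectors with $\Cov Z'\leq\Cov Z$, then Anderson's inequality \cite{And} gives, for every $y$,
\begin{equation}\label{anderson}
\Prob(Z\in y+K)\leq\Prob(Z'\in K).
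\end{equation}
Finally, Talagrand's transport inequality \cite{Tal}, applied to the Gaussian measure conditioned on a closed set $A$, gives
\begin{equation}\label{talagrand}
\E\dist(g,A)^2\leq-2\log\Prob(g\in A).
\end{equation}

The next lemma fixes a scale at which $\W$ is thin in at most $2n$ directions of any given subspace.

\begin{lemma}\label{scale}
After a dilation of $\W$, the following holds with $v=|W_*|$ and a universal constant $C_0$. Every subspace $L\subset\R^N$, of dimension $d$ say, has an orthogonal splitting $L=L'\oplus L''$ with $\dim L''\leq2n$, and carries a nondegenerate centered Gaussian vector $Z_L$ with principal standard deviations $\sigma_1\leq\dots\leq\sigma_d$, such that for every $q\geq\max\{2,d/n\}$:
\begin{enumerate}[(a)]
\item $\Prob(Z_L\in t\W)\geq\exp(-Cqn/\sqrt t)$ for all $t\geq2$;
\item $\sum_{i=1}^d\log_+(1/\sigma_i)\leq-\log v+Cnq\log q$;
\item $\E\dist\big(Tg,\,q^{C_0}(\W\cap L')\big)^2\leq Cn/q^3$ for every linear map $T:\R^N\to L'$ of norm at most $1$.
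\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq j\leq\min\{N,2n\}$, let $V_j=|\W\cap E_j|$ be the least volume of a $j$-dimensional central section, with $V_0=1$. Let $q\geq2$, and let $\tilde L$ be a subspace of dimension $\tilde d\leq2qn$. Let $\cE\subset\tilde L$ be the ellipsoid given by Lemma \ref{pisier}(a) for $\W\cap\tilde L$, with semiaxes $\sqrt n\rho_1\leq\sqrt n\rho_2\leq\cdots$. The smallest $j$-dimensional central section of $\cE$ has volume $|B^j|n^{j/2}\rho_1\cdots\rho_j$, and $e^{-Cn}\leq|B^j|n^{j/2}\leq e^{Cn}$ for $j\leq2n$. Taking $t=q$ in Lemma \ref{pisier}(a) and using \eqref{brunn}, we get for $j\leq\min\{\tilde d,2n\}$
\begin{equation}\label{Vj}
\rho_1\cdots\rho_j\geq q^{-Cn}V_j,\qquad\text{and}\qquad\rho_1\cdots\rho_j\leq q^{Cn}V_j\quad\text{if }E_j\subset\tilde L .
\end{equation}

First take $\tilde L=E_i+E_j$ and $q=2$, where $i<n<j$, and write $n=\theta i+(1-\theta)j$. The sequence $l\mapsto\log(\rho_1\cdots\rho_l)$ is convex, so \eqref{Vj} gives
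\[
\log V_n\leq\theta\log V_i+(1-\theta)\log V_j+Cn .
\]
Hence the greatest convex minorant of $j\mapsto\log V_j$ is at least $\log V_n-Cn$ at $j=n$. If $\log\lambda$ is the slope of a supporting line there, then $V_j\geq e^{-Cn}\lambda^{j-n}V_n$. We replace $\W$ by $\lambda^{-1}\W$, and then
\begin{equation}\label{Vj-lower}
V_j\geq e^{-Cn}v\qquad\text{for }0\leq j\leq\min\{N,2n\}.
\end{equation}

Now let $L$ and $q$ be as in the statement, and take $\tilde L=L+E_n$. By \eqref{Vj} and \eqref{Vj-lower}, $\rho_1\cdots\rho_j\geq q^{-Cn}v$ for $j\leq\min\{\tilde d,2n\}$, while $\rho_1\cdots\rho_n\leq q^{Cn}v$. If $\tilde d\geq2n$, it follows that $\rho_{2n}^n\geq\rho_{n+1}\cdots\rho_{2n}\geq q^{-Cn}$. Let $Z_L$ be the image of a standard Gaussian vector under a linear map taking $\tilde d^{1/2}B^d$ onto $\cE\cap L$. It does not depend on $q$. By eigenvalue interlacing $\sigma_i\geq\rho_i/\sqrt{2q}$, so
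\begin{equation}\label{sigma}
\sigma_1\cdots\sigma_j\geq q^{-Cn}v\quad(0\leq j\leq\min\{d,2n\}),\qquad\sigma_i\geq q^{-C}\quad(2n<i\leq d).
\end{equation}
This gives (b). Since $\E\|Z_L\|_\cE^2\leq1$, we have $\Prob(Z_L\in\sqrt t\,\cE)\geq1-1/t\geq e^{-2/t}$. The set $\sqrt t\,\cE$ is covered by $\exp(Cqn/\sqrt t)$ translates of $t\W$, so (a) follows from \eqref{anderson}.

Let $L'$ be the span of the principal axes of $Z_L$ with index $i>2n$. By \eqref{sigma}, $\Cov(q^{-C}Tg)\leq\Cov Z_L$. So (a) with $t=q^8$ and \eqref{anderson} give $\Prob(Tg\in q^{C_0}\W)\geq\exp(-Cn/q^3)$ for a suitable $C_0$. We obtain (c) by applying \eqref{talagrand} to $A=T^{-1}(q^{C_0}\W)$.
\end{proof}

\section{Proof of Theorem \ref{thm:section}}\label{sec:section}
The inequality \eqref{section-inequ} is invariant under dilations of $\W$ and of $\Sigma$. In this section $\W$ is normalized as in Lemma \ref{scale}, and $v=|W_*|$. We begin by splitting $\R^N$ according to the distribution of the tangent planes.

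\begin{proposition}\label{split}
Let $\sP$ be a random orthogonal projection of rank $n$, independent of $g$, and let $\bar\sP=\E\sP$. There are an orthogonal splitting $\R^N=F\oplus G$ and a nondegenerate centered Gaussian vector $Z$ in $F$, with covariance $\Gamma$, such that
\begin{gather}
\E\dist\big(\Pi_G\sP g,\,\tau(\W\cap G)\big)^2\leq Cn\tau^{-\alpha}\qquad\text{for all }\tau\geq1,\label{G-fat}\\
\Prob(Z\in\tfrac12\W)\geq e^{-Cn},\label{Z-in-W}\\
\int_1^\infty\tr(\bar\sP R_s)\frac{ds}{s}\leq-2\log v+Cn,\qquad\text{where }R_s=\Pi_F(I+s\Gamma)^{-1}\Pi_F.\label{defect}
\end{gather}
Here $\alpha\in(0,1)$ is a universal constant.
\end{proposition}

\begin{proof}
For $k\geq0$, let $L_k$ be the sum of the eigenspaces of $\bar\sP$ with eigenvalues in $(2^{-k-1},2^{-k}]$. As $\tr\bar\sP=n$, we have $\dim L_k\leq2^{k+1}n$. Split $L_k=L_k'\oplus L_k''$ by Lemma \ref{scale}, and set
\[
F_k=L_0''\oplus\dots\oplus L_k'',\qquad F=\bigcup_kF_k,\qquad G=F^\perp .
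\]
Then $\dim F_k\leq2(k+1)n$, and $F_k=F$ for large $k$.

Let $Z=\sum_{k\geq0}\eps_kZ_{F_k}$, with independent summands and $\eps_k=2^{-3k-4}$. If $Z_{F_k}\in4^{k+1}\W$ for every $k$, then $Z\in\frac12\W$. By Lemma \ref{scale}(a) with $q=2(k+1)$, this event has probability at least $\exp(-Cn\sum_k(k+1)2^{-k})$. This proves \eqref{Z-in-W}.

Let $\sigma_{k,i}$ be the principal standard deviations of $Z_{F_k}$. Since $\Gamma\geq\eps_k^2\Cov Z_{F_k}$, we have $\tr(\Pi_{F_k}R_s)\leq\sum_i(1+s\eps_k^2\sigma_{k,i}^2)^{-1}$. By Lemma \ref{scale}(b),
\[
\int_1^\infty\tr(\Pi_{F_k}R_s)\frac{ds}{s}\leq\sum_i\log\big(1+\eps_k^{-2}\sigma_{k,i}^{-2}\big)\leq-2\log v+Cn(k+1)^2 .
\]
Now $\Pi_F\bar\sP\Pi_F\leq\sum_k2^{-k}\Pi_{L_k''}=\sum_k2^{-k-1}\Pi_{F_k}$, and the weights $2^{-k-1}$ add up to $1$. This proves \eqref{defect}.

For \eqref{G-fat}, let $q=2^l$ with an integer $l\geq1$, and write $\Pi_G=\sum_{k<l}\Pi_{L_k'}+\Pi$. Then $\Pi$ is the projection onto a subspace of $G$, and $\Pi\bar\sP\Pi\leq I/q$. Put $K=q^{C_0}(\W\cap G)$. Lemma \ref{scale}(c), applied conditionally on $\sP$, gives
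\begin{equation}\label{head}
\E\dist(\Pi_{L_k'}\sP g,K)^2\leq Cn/q^3\qquad(k<l).
\end{equation}
To treat $\Pi\sP g$, take independent copies $\sP_1,\dots,\sP_q$ of $\sP$ and put $S_j=\Pi\sP_j\Pi$. The ranges of the maps $\Pi\sP_j$ span a subspace $L\subset G$ of dimension at most $qn$. Apply Lemma \ref{scale}(c) to this $L$ and to $T=\Pi_{L'}\Pi\sP_j$. Taking expectations in $g$ only, we find
\[
\sum_{j=1}^q\E_g\dist(\Pi\sP_jg,K)^2\leq\sum_{j=1}^q\tr(\Pi_{L''}S_j)+\frac{Cn}{q^2}\leq\sqrt{2n}\,\Big\|\sum_{j=1}^qS_j\Big\|_{\mathrm{HS}}+\frac{Cn}{q^2}.
\]
By independence, $\E\|\sum_jS_j\|_{\mathrm{HS}}^2\leq qn+q^2\|\Pi\bar\sP\Pi\|_{\mathrm{HS}}^2\leq2qn$. Therefore $\E\dist(\Pi\sP g,K)^2\leq Cn/\sqrt q$. We combine this with \eqref{head} by the triangle inequality in $L^2$. Since $l+1\leq q$, we get
\[
\E\dist\big(\Pi_G\sP g,\,q^{C_0+1}(\W\cap G)\big)^2\leq Cn/\sqrt q .
\]
The left side of \eqref{G-fat} is nonincreasing in $\tau$ and is at most $n$. So \eqref{G-fat} holds with $\alpha=1/(2C_0+2)$.
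\end{proof}

Let $\mu$ be the normalized volume measure of $\Sigma$, let $\sP_x=\Pi_{T_x\Sigma}$, and let $\varrho$ be the $\R^N$-valued measure $|\Sigma|^{-1}(\nu\,dS-H\,dx)$. For every smooth vector field $V$,
\begin{equation}\label{first-var}
\int\operatorname{div}_\Sigma V\,d\mu=\int\ip{V}{d\varrho}.
\end{equation}
The choice $V(x)=x$ shows that $\varrho\neq0$. So we may dilate $\Sigma$ to achieve
\begin{equation}\label{normalize}
P_\Phi(\Sigma)+\int_\Sigma\Phi(H)=n|\Sigma| .
\end{equation}
Then \eqref{section-inequ} is equivalent to $|\Sigma|\geq e^{-Cn}v$.

Let $X$ have law $\mu$. We fix $F,G,Z,\Gamma,R_s$ by applying Proposition \ref{split} to $\sP=\sP_X$. Let $w_s$ be a standard Brownian motion in $\R^N$ independent of $X$. Put $Y_s=sX+w_s$, let $\cF_s$ be the filtration generated by $Y$, and define
\[
p_s(x)=\frac{e^{\ip{x}{Y_s}-s|x|^2/2}}{\int e^{\ip{y}{Y_s}-s|y|^2/2}\,d\mu(y)},\qquad a_s=\int x\,p_s(x)\,d\mu(x).
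\]
We recall some standard facts, valid for any compactly supported $\mu$; see \cite{Eld,EAM}. The conditional law of $X$ given $\cF_s$ is $p_s\mu$. As a function of $Y_s$, $p_s(x)$ is the density of the law of $sx+w_s$ with respect to the law of $Y_s$. The process $\hat w_s=Y_s-\int_0^sa_r\,dr$ is an $\cF_s$-Brownian motion, and
\begin{equation}\label{dp}
dp_s(x)=p_s(x)\ip{x-a_s}{d\hat w_s}.
\end{equation}
Since $|x-a_s|$ is bounded for $x\in\Sigma$, each $p_s(x)$ is a martingale of mean one, bounded in $L^2$ on bounded time intervals uniformly in $x\in\Sigma$. It\^o's formula gives $d\log p_s(X)=\ip{X-a_s}{dw_s}+\frac12|X-a_s|^2ds$, and so
\begin{equation}\label{immse}
J(S):=\int_0^S\E|X-a_s|^2\,ds=2\,\E\log p_S(X).
\end{equation}
The right side is twice the mutual information of $X$ and $Y_S$.

We will use the notation
\[
u_s=\sqrt s\,(a_s-X),\qquad\zeta_s=\frac{\sP_Xw_s}{\sqrt s},\qquad\eta(s)=\E|u_s|^2,\qquad b_s=\int p_s\,d\varrho .
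\]
Thus $J(S)=\int_0^S\eta(s)\frac{ds}s$, and $\zeta_s$ has the law of $\sP_Xg$. By \eqref{dp}, $b_s$ is a martingale with
\[
db_s=M_s\,d\hat w_s,\qquad M_sz=\int p_s(x)\ip{x-a_s}{z}\,d\varrho(x).
\]
By \eqref{normalize} and the convexity of $\Phi$,
\begin{equation}\label{Phi-b}
\E\,\Phi(b_s)\leq n .
\end{equation}
We have $\nabla p_s(x)=p_s(x)(Y_s-sx)$ and $Y_s-sX=w_s$. So \eqref{first-var}, applied to $V=p_sz$ with a constant vector $z$ and to $V=p_sA(x-a_s)$, yields
\begin{gather}
b_s=\sqrt s\,\E[\zeta_s\mid\cF_s],\label{id1}\\
\E\ip{\zeta_s}{Au_s}=\E\tr(\sP_XA)-\E\tr(AM_s)\label{id2}
\end{gather}
for every bounded symmetric $\cF_s$-measurable matrix $A$.

The first of the next three lemmas bounds $J$ from above. The other two control the last term of \eqref{id2} in the directions $F$ and $G$, respectively.

\begin{lemma}\label{info}
We have $\limsup_{S\to\infty}\,(J(S)-n\log S)\leq2\log|\Sigma|$.
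\end{lemma}

\begin{proof}
Note that $p_S(X)^{-1}=\int e^{\ip{y-X}{w_S}}e^{-S|y-X|^2/2}\,d\mu(y)$. Apply Jensen's inequality for the probability measure proportional to $e^{-S|y-X|^2/2}d\mu(y)$, and use $\E[w_S\mid X]=0$. By \eqref{immse} this gives
\[
J(S)\leq2\log|\Sigma|+n\log S-2\,\E\log\Big(S^{\frac n2}\int_\Sigma e^{-S|y-X|^2/2}\,dy\Big).
\]
Since $\Sigma$ is smooth and compact, the quantity in parentheses has a positive lower bound for $X\in\Sigma$ and $S\geq1$. It tends to $(2\pi)^{n/2}>1$ when $X\notin\partial\Sigma$. We conclude by Fatou's lemma.
\end{proof}

\begin{lemma}\label{F-part}
Let $\bar K_s=(\Pi_F-R_s)/s$. There are $\cF_s$-adapted symmetric matrices $K_s$ with $0\leq K_s\leq\bar K_s$ such that
\[
\int_0^\infty\E\tr(\bar K_s-K_s)\,ds\leq Cn,\qquad\int_S^{S'}\E\tr(K_sM_s)\,ds\leq2n\quad(0\leq S\leq S').
\]
\end{lemma}

\begin{proof}
Let $\Xi$ have the law $\pi$ of $Z$ conditioned on $Z\in\W$. For $\theta\in F$, let $\xi(s,\theta)$ and $K(s,\theta)$ be the barycenter and the covariance of the probability measure proportional to $e^{\ip\theta y-s|y|^2/2}d\pi(y)$. The map $\xi$ is bounded and Lipschitz in $\theta$, so the equation
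\[
d\theta_s=\xi(s,\theta_s)\,ds+\Pi_F\,d\hat w_s,\qquad\theta_0=0,
\]
has a unique strong solution. Put $\xi_s=\xi(s,\theta_s)\in\W$ and $K_s=K(s,\theta_s)$. By uniqueness in law, $\theta_s$ is distributed as the process $s\Xi+w_s'$, where $w'$ is a Brownian motion in $F$ independent of $\Xi$. So the facts recalled above apply with $\pi$ in place of $\mu$, and in particular $d\xi_s=K_s\,d\hat w_s$. By \eqref{Phi-b},
\[
\int_S^{S'}\E\tr(K_sM_s)\,ds=\E\ip{b_{S'}}{\xi_{S'}}-\E\ip{b_S}{\xi_S}\leq2n .
\]

On $F$ we have $\bar K_s=(\Gamma^{-1}+sI)^{-1}$. The matrix $K_s$ is the covariance of a Gaussian measure with covariance $\bar K_s$ conditioned on a convex set. Hence $K_s\leq\bar K_s$ by the Brascamp--Lieb variance inequality \cite{BL}.

Let $d=\dim F$ and let $\cH$ denote differential entropy on $F$. By \eqref{immse} for $\pi$,
\[
\frac12\int_0^S\E\tr K_s\,ds=\cH\Big(\Xi+\frac{w_S'}{S}\Big)-\cH\Big(\frac{w_S'}{S}\Big)\geq\cH(\Xi)+\frac d2\log\frac{S}{2\pi e}.
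\]
On the other hand, as $S\to\infty$,
\[
\frac12\int_0^S\tr\bar K_s\,ds=\frac12\log\det(I+S\Gamma)=\cH(Z)+\frac d2\log\frac{S}{2\pi e}+o(1).
\]
It remains to show that $\cH(Z)-\cH(\Xi)\leq Cn$. The function $\phi(r)=\log\Prob(Z\in r\W)$ is concave, because Gaussian measures are log-concave. The substitution $y\mapsto ry$ shows that $\phi'(1)=d-\E|\Gamma^{-1/2}\Xi|^2$. Therefore, by \eqref{Z-in-W},
\[
\cH(Z)-\cH(\Xi)=-\phi(1)+\tfrac12\phi'(1)\leq-\phi(\tfrac12)\leq Cn.\qedhere
\]
\end{proof}

\begin{lemma}\label{G-part}
Let $\omega(s)=\E\tr(\Pi_GM_s)$. Then
\[
\mathcal I:=\int_1^\infty|\omega(s)|\frac{ds}{s}\leq C\sqrt n\,\sum_{l=0}^\infty(l+1)2^{-\alpha l/8}\sqrt{J(2^{l+1})}.
\]
\end{lemma}

\begin{proof}
Let $s\geq1$ and $\tau=s^{1/4}$. Write $\Pi_G\zeta_s=y+z$, where $y$ is the nearest point of $\tau(\W\cap G)$. By \eqref{G-fat}, $\E|z|^2\leq Cn\tau^{-\alpha}$. Since $y\in G$, we have $\ip{\Pi_Gb_s}{y}=\ip{b_s}{y}\leq\tau\Phi(b_s)$. So \eqref{id1} and \eqref{Phi-b} give
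\[
\E|\Pi_Gb_s|^2=\sqrt s\,\E\ip{\Pi_Gb_s}{y+z}\leq\sqrt s\,\tau n+\tfrac12\E|\Pi_Gb_s|^2+\tfrac s2\E|z|^2,
\]
and hence $\E|\Pi_Gb_s|^2\leq Cns^{1-\alpha/4}$.

As $\E p_s(x)=1$, we have $\omega(s)=\int\ip{\Pi_Gx}{d\varrho}-\E\ip{\Pi_Gb_s}{a_s}$. Since $b_s$ is a martingale and $\E|a_{2s}-a_s|^2\leq\E|X-a_s|^2=\eta(s)/s$, it follows that
\begin{equation}\label{dyadic}
|\omega(s)-\omega(2s)|=|\E\ip{\Pi_Gb_{2s}}{a_{2s}-a_s}|\leq Cs^{-\alpha/8}\sqrt{n\eta(s)} .
\end{equation}

Next we check that $\omega(s)\to0$ as $s\to\infty$. For $x\in\Sigma$, the vector $\E[p_s(x)a_s]$ is the expected barycenter of the probability measure proportional to
\[
e^{\sqrt s\ip{g}{y-x}-s|y-x|^2/2}\,d\mu(y).
\]
For each value of $g$ this measure converges weakly to the point mass at $x$, because $x$ lies in the support of $\mu$. This includes the points of $\partial\Sigma$. By bounded convergence, $\omega(s)=\int\ip{\Pi_G(x-\E[p_s(x)a_s])}{d\varrho(x)}\to0$.

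We may therefore sum \eqref{dyadic} over $s,2s,4s,\dots$ and integrate, which gives
\[
\mathcal I\leq C\sqrt n\sum_{j=0}^\infty\int_{2^j}^\infty s^{-\alpha/8}\sqrt{\eta(s)}\,\frac{ds}s\leq C\sqrt n\sum_{l=0}^\infty(l+1)2^{-\alpha l/8}\int_{2^l}^{2^{l+1}}\sqrt{\eta(s)}\,\frac{ds}s .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:section}]
Let $A=sK_s+\Pi_G$ and $\bar A=s\bar K_s+\Pi_G=I-R_s$. Then $0\leq A\leq\bar A\leq I$, so
\[
|u_s|^2\geq\ip{Au_s}{u_s}\geq2\ip{\zeta_s}{Au_s}-\ip{\bar A\zeta_s}{\zeta_s}.
\]
The matrix $\bar A$ is deterministic. Hence $\E\ip{\bar A\zeta_s}{\zeta_s}=\tr(\bar\sP\bar A)=n-\tr(\bar\sP R_s)$, and $\E\tr(\sP_XA)\geq\tr(\bar\sP\bar A)-\E\tr(\bar A-A)$. By \eqref{id2},
\[
\eta(s)\geq n-\tr(\bar\sP R_s)-2s\,\E\tr(\bar K_s-K_s)-2s\,\E\tr(K_sM_s)-2\omega(s).
\]
Lemmas \ref{info} and \ref{G-part} show that $\mathcal I<\infty$. Let $1\leq S\leq S'$ and integrate the last inequality against $ds/s$. By \eqref{defect} and Lemma \ref{F-part},
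\[
J(S')-J(S)\geq n\log\frac{S'}{S}+2\log v-Cn-2\mathcal I .
\]
Letting $S'\to\infty$ and using Lemma \ref{info}, we obtain
\begin{equation}\label{J-bound}
0\leq J(S)\leq n\log S+2\log\frac{|\Sigma|}{v}+Cn+2\mathcal I\qquad(S\geq1).
\end{equation}
If $|\Sigma|\geq v$ there is nothing to prove. Otherwise, inserting \eqref{J-bound} into Lemma \ref{G-part} gives $\mathcal I\leq Cn+C\sqrt{n\mathcal I}$, so $\mathcal I\leq Cn$. Then \eqref{J-bound} with $S=1$ gives $|\Sigma|\geq e^{-Cn}v$.
\end{proof}

\section{Proof of Theorem \ref{thm:false}}\label{sec:false}
All of our examples are nearly flat minimal graphs in $\R^n\times\R^m$. We use repeatedly that, by the Hahn--Banach theorem, the support function of the section $\W\cap\R^n$ is $\xi\mapsto\min_{y\in\R^m}\Phi(\xi,y)$.

\begin{lemma}\label{graph}
Let $\Omega\subset\R^n$ be a smooth convex body with outward normal $\nu_0$, and let $h:\Omega\to\R^m$ be harmonic and smooth up to the boundary. For small $\eps>0$ there are smooth maps $h_\eps$, converging to $h$ in $C^2(\Omega)$, such that the graph $\Sigma_\eps$ of $\eps h_\eps$ is minimal. With $\sg=I+\eps^2Dh_\eps^*Dh_\eps$, every weight $\Phi$ satisfies
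\begin{equation}\label{graph-perimeter}
P_\Phi(\Sigma_\eps)=\int_{\partial\Omega}\Phi\big(\sg^{-1}\nu_0,\ \eps Dh_\eps\,\sg^{-1}\nu_0\big)\sqrt{\det\sg}\,dS .
\end{equation}
\end{lemma}

\begin{proof}
The graph is minimal if $\sg^{ij}\partial_{ij}h_\eps=0$. At $\eps=0$ this is Laplace's equation. The implicit function theorem in $C^{2,1/2}(\Omega)$ gives solutions with the boundary values of $h$, and they are smooth by Schauder theory. In the coordinates of $\Omega$ the unit conormal is $\sg^{-1}\nu_0/\ip{\sg^{-1}\nu_0}{\nu_0}^{1/2}$, and the boundary area element is $\ip{\sg^{-1}\nu_0}{\nu_0}^{1/2}\sqrt{\det\sg}\,dS$. This gives \eqref{graph-perimeter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}(i)]
Fix $a>1$ and a unit vector $e_1\in\R^m$. Let $h(x)=\operatorname{Re}(x_1+ix_2)^3$ on $\R^n$, and define
\[
\Phi_\eps(\xi,y)^2=|\xi|^2+a^2\Big|y-\frac{3\eps h(\xi)}{|\xi|^2+|y|^2}\,e_1\Big|^2 .
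\]
The function $\Phi_\eps$ is even and one-homogeneous, and for small $\eps$ its square has positive definite Hessian away from the origin. So $\Phi_\eps$ is the support function of a smooth convex body $\W_\eps$ that depends smoothly on $\eps$. The body $\W_0$ is the ellipsoid with semiaxes $1$ in $\R^n$ and $a$ in $\R^m$, which is close to the ball when $a$ is close to $1$.

For each $\xi\neq0$ the second term vanishes at some $y\in\R e_1$, so $\W_\eps\cap\R^n=B^n$. We claim that this is the smallest section. The section of $\W_0$ by the graph of a linear map $T:\R^n\to\R^m$ has volume
\[
|B^n|\det(I+T^*T)^{\frac12}\det(I+a^{-2}T^*T)^{-\frac12},
\]
and every $n$-dimensional central section other than $B^n$ strictly contains a unit ball. Thus $\R^n$ is the unique minimum point of $E\mapsto|\W_0\cap E|$, and it is nondegenerate. Hence for small $\eps$ the function $E\mapsto|\W_\eps\cap E|$ has a unique minimum point, which is the graph of some $T$. By uniqueness, $T$ is invariant under the rotation by $2\pi/3$ in the $(x_1,x_2)$-plane and under the sign changes of $x_3,\dots,x_n$. So $T=0$, and $|W_*|=|B^n|$.

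Apply Lemma \ref{graph} to $\Omega=B^n$ and the map $he_1$. Then $\sg=I+\eps^2\nabla h\otimes\nabla h+o(\eps^2)$. On the unit sphere $\nu_0=x$ and $\ip{x}{\nabla h}=3h$, so
\[
|\sg^{-1}x|=1-9\eps^2h^2+o(\eps^2),\qquad\eps Dh_\eps\,\sg^{-1}x=3\eps he_1+o(\eps).
\]
At this point the second term of $\Phi_\eps^2$ is $o(\eps^2)$. Put $b=|B^n|^{-1}\int_{\partial B^n}h^2>0$. Green's formula and homogeneity give $\int_{B^n}|\nabla h|^2=3b|B^n|$ and $\int_{\partial B^n}|\nabla h|^2=3(n+4)b|B^n|$. By \eqref{graph-perimeter},
\begin{align*}
P_{\Phi_\eps}(\Sigma_\eps)&=\int_{\partial B^n}\big(1+\tfrac12\eps^2|\nabla h|^2-9\eps^2h^2\big)+o(\eps^2)=|B^n|\big(n+\tfrac32(n-2)b\eps^2\big)+o(\eps^2),\\
|\Sigma_\eps|&=|B^n|\big(1+\tfrac32b\eps^2\big)+o(\eps^2).
\end{align*}
Therefore, for small $\eps>0$,
\[
\frac{P_{\Phi_\eps}(\Sigma_\eps)}{n|B^n|^{\frac1n}|\Sigma_\eps|^{\frac{n-1}n}}=1-\frac{3b}{2n}\eps^2+o(\eps^2)<1.\qedhere
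\]
\end{proof}

Larger losses occur when the Wulff shape is stretched in the normal directions. For a convex body $\W\subset\R^{n+m}$ and an $n$-dimensional subspace $E$, define
\[
\Theta(\W,E)=\inf_Q\Big(\frac{|Q\W|}{|\W\cap E|}\Big)^{\frac1n},\qquad\Theta_{n,m}=\sup_{\W,E}\Theta(\W,E),
\]
where $Q$ runs over all linear projections onto $E$, not necessarily orthogonal. The quantity $\Theta(\W,E)$ is at least $1$ and is invariant under linear isomorphisms. Passing from $\W$ to $\W\times[-1,1]$ shows that $\Theta_{n,m}$ is nondecreasing in $m$.

\begin{proposition}\label{reduction}
We have $c/\Theta_{n,m}\leq\kappa_{n,m}\leq1/\Theta_{n,m}$.
\end{proposition}

\begin{proof}
Let $W_*=\W\cap E$, let $Q$ be a projection onto $E$, and let $E'=(\ker Q)^\perp$. Since $\Pi_{E'}=\Pi_{E'}Q$, we have $|W^*|\leq|\Pi_{E'}\W|\leq|Q\W|$. Hence $|W^*|\leq\Theta_{n,m}^n|W_*|$, and the lower bound follows from Theorem \ref{thm:section}.

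For the upper bound, fix $\W$ and $E$. We may assume that $E=\R^n$. Let $\Omega\subset\R^n$ be a smooth convex body containing $\W\cap\R^n$ in its interior. For each $x\in\partial\Omega$ there is $y\in\R^m$ with $\Phi(\nu_0(x),y)<\ip{x}{\nu_0(x)}$. This condition is open in $x$, convex in $y$, and invariant under $(x,y)\mapsto(-x,-y)$. Using a partition of unity and taking the odd part, we find a smooth odd map $\chi:\partial\Omega\to\R^m$ with $\Phi(\nu_0,\chi)<\ip x{\nu_0}$. As $\chi$ has mean zero, there is a harmonic map $h$ with $\partial_{\nu_0}h=\chi$.

Let $\Sigma_\eps$ be given by Lemma \ref{graph}. Let $\W_\eps$ be the image of $\W$ under $(x,y)\mapsto(x,y/\eps)$. Its support function is $\Phi_\eps(\xi,y)=\Phi(\xi,y/\eps)$. As $\eps\to0$ we have $|\Sigma_\eps|\to|\Omega|$, and by \eqref{graph-perimeter}
\[
P_{\Phi_\eps}(\Sigma_\eps)\to\int_{\partial\Omega}\Phi(\nu_0,\chi)\,dS\leq n|\Omega| .
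\]

Let the rows of the block matrix $(U_1,U_2)$ form an orthonormal basis of a plane on which $\W_\eps$ has its smallest projection $W_\eps^*$. Then $|W_\eps^*|=|(U_1,U_2/\eps)\W|\leq|\Pi_{\R^n}\W|$. Since $\W$ contains a ball, $\det(I+(\eps^{-2}-1)U_2U_2^*)$ stays bounded. So $U_2\to0$ and $|\det U_1|\to1$. The map $(I,U_1^{-1}U_2/\eps)$ is a projection onto $\R^n$, and therefore $\liminf_{\eps\to0}|W_\eps^*|\geq\inf_Q|Q\W|$. Applying \eqref{wulff} to $\W_\eps$ and $\Sigma_\eps$, we get $\kappa_{n,m}^n\inf_Q|Q\W|\leq|\Omega|$. Now let $\Omega$ shrink to $\W\cap\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}(ii)]
By \cite[Theorem 1.5]{DYZ}, every minimal $\Sigma$ satisfies $P_\Phi(\Sigma)\geq n(\int f)^{1/n}|\Sigma|^{(n-1)/n}$ whenever $f\geq0$ is supported in $\W$ and has integral at most $1$ over every affine $m$-plane. Let $\W\cap L$ be the largest $m$-dimensional central section. By Brunn's theorem $f=1_\W/|\W\cap L|$ is admissible. The Rogers--Shephard inequality \cite{RS} states that $|\W\cap L|\,|\Pi_{L^\perp}\W|\leq\binom{n+m}{m}|\W|$. So $\int f\geq\binom{n+m}m^{-1}|W^*|$, which is the lower bound. (Bezdek and Litvak \cite{BeL} use this inequality in the same way for coverings by cylinders.)

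For the upper bound, let $k=\lfloor n/m\rfloor\geq2$, and divide the $n$ coordinates into $m$ groups of size at least $k$. Let $U:\R^n\to\R^{n+m}$ append to a vector its $m$ group sums. Every $n\times n$ minor of $U$ is $0$ or $\pm1$. Take $\W=[-1,1]^{n+m}$ and $E=U\R^n$. A projection onto $E$ has the form $UT$ with $TU=I$. The volume formula for zonotopes and the Cauchy--Binet formula give
\[
|T\W|=2^n\sum_{|S|=n}|\det T_S|\geq2^n\sum_{|S|=n}\det T_S\det U_S=2^n .
\]
Let $\beta_j$ be the probability that a sum of $j$ independent uniform variables on $[-1,1]$ lies in $[-1,1]$. These sums have even unimodal densities, so $\beta_j$ is nonincreasing. Hence $|U^{-1}(\W\cap E)|\leq2^n\beta_k^m$, and $\Theta(\W,E)^n\geq\beta_k^{-m}$. We have $\beta_3\leq\beta_2=3/4$, and Ball's cube slicing theorem \cite{Bal} gives $\beta_k\leq\sqrt{2/k}$. So $\beta_k\leq k^{-1/4}$ for all $k\geq2$, and Proposition \ref{reduction} finishes the proof.
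\end{proof}

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}
By Proposition \ref{reduction}, it remains to find the order of $\Theta_{n,m}$. The upper bound combines the trace duality argument of Figiel and Tomczak-Jaegermann \cite{FT} with one step of V.~Milman's isomorphic symmetrization; see \cite{Pis} for background.

\begin{proposition}\label{theta-upper}
We have $\Theta_{n,m}\leq C\min\{\sqrt n,\log(2+m/n)\}$.
\end{proposition}

\begin{proof}
We may assume that $E=\R^n$. Suppose that $\cE'\subset\W\subset t\cE'$ for some ellipsoid $\cE'$. We first show that
\begin{equation}\label{theta-t}
\Theta(\W,E)\leq C\Lambda,\qquad\Lambda=\min\{\sqrt n,\log(2t)\}.
\end{equation}
On linear maps $T:\R^N\to\R^n$ consider the norm $\ell(T)=\E\Phi(T^*g)$. Choose $T$ to maximize $\det(T|_E)$ subject to $\ell(T)=1$, and let $A=(T|_E)^{-1}$. For any $T'$ and $\eps>0$ we have $\det(I+\eps T'A)\leq(1+\eps\ell(T'))^n$, so $\tr(T'A)\leq n\ell(T')$.

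Choose a measurable map $\psi:\R^n\to\R^N$ with $\Phi(\psi(z))\leq1$ and $\ip{\psi(z)}{Az}=\|Az\|_\W$. Define $T'$ by $T'^*z=\E[\ip gz\psi(g)]$. Then $\Phi(T'^*z)\leq|z|$, so $\ell(T')\leq\sqrt n$. Lemma \ref{pisier}(b) for the polar of $\W$ gives $\ell(T')\leq C\log(2t)$. Thus
\[
\E\|g\|_{T(\W\cap E)}=\E\|Ag\|_\W=\tr(T'A)\leq Cn\Lambda,\qquad\E h_{T\W}(g)=1 .
\]
By \eqref{urysohn}, $|T\W|\leq(C\Lambda)^n|T(\W\cap E)|$. So the projection $Q=AT$ proves \eqref{theta-t}. In particular $\Theta_{n,m}\leq C\sqrt n$.

Now let $\cE$ be the ellipsoid given by Lemma \ref{pisier}(a) for $\W$. Put $r=N/n$ and $\W_1=(\W\cap r\cE)+r^{-1}\cE$, so that $r^{-1}\cE\subset\W_1\subset2r\cE$. The intersection of $\W$ with a translate of $r\cE$ lies in a translate of $2(\W\cap r\cE)$. Hence
\[
\cN(\W,2\W_1)\leq\cN(\W,r\cE)\leq e^{Cn},\qquad\cN(\W_1,2\W)\leq\cN(\cE,r\W)\leq e^{Cn}.
\]
It follows that $|Q\W|\leq C^n|Q\W_1|$ for every $Q$, and that $|\W_1\cap E|\leq C^n|\W\cap E|$ by \eqref{brunn}. Applying \eqref{theta-t} to $\W_1$, we get $\Theta(\W,E)\leq C\,\Theta(\W_1,E)\leq C\log(4r^2)$.
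\end{proof}

For the lower bound, $E$ will be the space of linear functions on a discrete cube, and $\W$ will be built from the sup norm on a larger space of functions. As in Bourgain's example \cite{Bou}, we use that sines of linear functions are bounded and can be approximated in a space of small dimension. The additional difficulty is that we must bound the volume of $Q\W$ for every projection $Q$. Below, $\cX$ is a finite set, and $\|T\|$ denotes the norm of an operator from a Euclidean space to $\ell_\infty(\cX)$.

\begin{lemma}\label{sine}
Let $|\cX|\leq2^k$ and $1\leq d\leq k$, and let $T:\R^k\to\ell_\infty(\cX)$ satisfy $\|T\|\leq d$. Let $\theta$ be uniformly distributed in $B^k$. There are an integer $D$ with $k\leq D\leq k^6e^{Cd}$, a subspace $V\supset T\R^k$ of dimension at most $D$, a bounded odd measurable map $y:B^k\to V$, and a linear map $T':\R^D\to V$, such that
\[
\|T\theta-y(\theta)\|_\infty\leq2,\qquad\E\,y(\theta)\otimes y(\theta)=T'T'^*,\qquad\|T'\|\leq C\big(d/\sqrt k\big)^3 .
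\]
\end{lemma}

\begin{proof}
Write $T\theta(x)=d\ip{\theta}{t_x}$ with $|t_x|\leq1$. In the Hilbert space $\bigoplus_{j\text{ odd}}(\R^k)^{\otimes j}$, the vectors
\[
\phi(\theta)=\Big(\sqrt{d^j/j!}\;\theta^{\otimes j}\Big)_j,\qquad\psi(x)=\Big((-1)^{\frac{j-1}2}\sqrt{d^j/j!}\;t_x^{\otimes j}\Big)_j
\]
have squared norms at most $e^d$, and $\ip{\phi(\theta)}{\psi(x)}=\sin(T\theta(x))$. Take a $\frac1{2k^3}$-net of $B^k$ with at most $(5k^3)^k$ points. By the Johnson--Lindenstrauss lemma \cite{JL}, there is a linear map $\mathcal J$ into a Euclidean space of dimension at most $Ck^6e^{2d}$ that changes $\ip{\phi(\theta)}{\psi(x)}$ by at most $\frac1{2k^2}$ for all $\theta$ in the net and all $x\in\cX$.

Let $V$ be spanned by $T\R^k$ and the coordinates of $x\mapsto\mathcal J\psi(x)$, and let $D=\max\{k,\dim V\}$. Rounding $\theta$ to the net gives a measurable choice of $f_\theta\in V$ with $\|f_\theta-\sin(T\theta)\|_\infty\leq k^{-2}$. Replacing $f_\theta$ by $(f_\theta-f_{-\theta})/2$, we may assume that it is odd in $\theta$. Put $y(\theta)=T\theta-f_\theta$. Then $|y(\theta)(x)|\leq|T\theta(x)|^3+k^{-2}$, and $\E\ip\theta{t_x}^6\leq Ck^{-3}$. Choose $T':\R^D\to V$ with $T'T'^*=\E\,y\otimes y$. Then $\|T'\|^2=\max_x\E\,y(\theta)(x)^2\leq Cd^6/k^3$.
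\end{proof}

We will combine this with a simple observation. Suppose that a random vector $y$ satisfies $\E\,y\otimes y=T'T'^*$, where $T'$ is defined on $\R^D$, and that $Q$ has rank $n$. The squared gauge of $Qy$ with respect to the ellipsoid $QT'(B^D)$ has mean $\operatorname{rank}(QT')\leq n$. By Markov's inequality,
\begin{equation}\label{markov}
\Prob\big(Qy\in\sqrt{2n}\,QT'(B^D)\big)\geq\tfrac12 .
\end{equation}
When $d$ is close to $\sqrt n$ we have to apply Lemma \ref{sine} repeatedly. The next lemma reduces the dimension of the domain between two applications.

\begin{lemma}\label{sketch}
Let $|\cX|\leq2^n$, $D\geq n$ and $T':\R^D\to\ell_\infty(\cX)$. There is a family of at most $CD^3$ linear maps $S:\R^{36n}\to\R^D$, each with $\|T'S\|\leq10\|T'\|$, with the following property. For every linear map $R:\R^D\to\R^n$, some $S$ in the family satisfies $R(B^D)\subset RS(B^{36n})$.
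\end{lemma}

\begin{proof}
For an $a\times b$ standard Gaussian matrix with $a\geq b$, each of the singular value bounds $s_{\max}\leq\sqrt a+\sqrt b+t$ and $s_{\min}\geq\sqrt a-\sqrt b-t$ fails with probability at most $e^{-t^2/2}$ \cite[Theorem II.13]{DS}. We take $t=3\sqrt n$. Let $S$ have independent centered Gaussian entries of variance $1/n$, and fix a linear isometry $O:\R^n\to\R^D$. With probability at least $1-(2^n+2)e^{-9n/2}>\frac12$,
\begin{equation}\label{good-S}
\|T'S\|\leq10\|T'\|,\qquad s_{\max}(S)\leq10\sqrt D,\qquad s_{\min}(S^*O)\geq2 ,
\end{equation}
where the first bound is checked on each row of $T'$ separately.

The isometries $O$ admit a $\frac1{10\sqrt D}$-net in operator norm with at most $(21\sqrt D)^{nD}$ elements. Take $CD^3$ independent copies of $S$. With positive probability, for every $O$ in the net some copy satisfies \eqref{good-S}. We keep those copies. Then for every isometry $O$, one of them satisfies $s_{\min}(S^*O)\geq1$. Choose $O$ so that its range contains the range of $R^*$. Then $|S^*R^*z|\geq|R^*z|$ for all $z$, which is the asserted inclusion in terms of support functions.
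\end{proof}

\begin{proposition}\label{theta-lower}
There is a universal $c_0\in(0,1)$ such that, whenever $1\leq d\leq c_0\sqrt n$, there are a convex body $\W$ of dimension at most $ne^{Cd}$ and an $n$-dimensional subspace $E$ with $\Theta(\W,E)\geq cd$.
\end{proposition}

\begin{proof}
We identify a linear function on a discrete cube with its vector of coefficients. Its sup norm is then the $\ell_1$ norm. The unit ball of $\ell_1^n$ has volume at most $(2e/n)^n$.

\emph{Case 1: $d\leq n^{1/3}$.} Let $k=\lceil d^3\rceil$ and $r=\lfloor n/k\rfloor$, and write $n=k_1+\dots+k_r$ with $k\leq k_j\leq2k$. Define $T_j:\R^{k_j}\to\ell_\infty(\{-1,1\}^{k_j})$ by $T_j\theta(x)=d\ip\theta x/\sqrt{k_j}$. Lemma \ref{sine} gives $V_j$, $y_j$ and $T_j'$, with $\|T_j'\|\leq C/\sqrt k$. Put
\[
\W=\Big\{(f_1,\dots,f_r)\in\bigoplus_jV_j:\ \sum_j\|f_j\|_\infty^2\leq r\Big\},\qquad E=\bigoplus_jT_j\R^{k_j}=\R^n .
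\]
The dimension of $\W$ is at most $r(2k)^6e^{Cd}\leq ne^{Cd}$. The section $\W\cap E$ lies in the $\ell_1^n$ ball of radius $r$, so $|\W\cap E|^{1/n}\leq2e/k$.

Let $\theta_j$ be independent and uniform in $B^{k_j}$. Put $z=(T_j\theta_j)_j\in E$ and $y=(y_j(\theta_j))_j$, so that $z-y\in2\W$. The components of $y$ are independent and centered. Hence $\E\,y\otimes y=T'T'^*$ with $T'=\bigoplus_jT_j'$. Since $n\leq2kr$, the map $\sqrt{2n}\,T'$ sends the unit ball into $C\W$. For any projection $Q$ onto $E$, \eqref{markov} now shows that
\[
z=Q(z-y)+Qy\in C\,Q\W
\]
with probability at least $\frac12$. But $z$ is uniformly distributed on $\prod_j(d/\sqrt{k_j})B^{k_j}$, which has volume at least $(cd/k)^n$. So $|Q\W|^{1/n}\geq cd/k$, and $\Theta(\W,E)\geq cd$.

\emph{Case 2: $n^{1/3}<d\leq c_0\sqrt n$.} Let $\cX=\{-1,1\}^n$ and $k=36n$, and let $l_0\geq1$ be the least integer with $8^{-l_0}d\leq1$. For $0\leq l\leq l_0$ we construct finite families $\mathcal T_l$ of operators $T:\R^k\to\ell_\infty(\cX)$ with $\|T\|\leq8^{-l}d$. The family $\mathcal T_0$ consists of
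\[
T_0\theta(x)=\frac d{\sqrt n}\sum_{i=1}^n\theta_ix_i .
\]
Given $T\in\mathcal T_l$ with $l<l_0$, apply Lemma \ref{sine} to $4^lT$, with $2^{-l}d\geq1$ in place of $d$. This gives a space $V_T$ and a map $T':\R^D\to V_T$ with $D\leq k^6\exp(C2^{-l}d)$. The \emph{children} of $T$ are the operators $\sqrt{2n}\,T'S$, with $S$ in the family of Lemma \ref{sketch}. Their norms are at most $C8^{-l}d^3/n$, which is at most $8^{-l-1}d$ if $c_0$ is small. Let $\mathcal T_{l+1}$ consist of all children of members of $\mathcal T_l$.

Let $V$ be the sum of all the spaces $V_T$, let $\W$ be its unit ball in the sup norm, and let $E=T_0\R^k=\R^n$. Then $|\W\cap E|^{1/n}\leq2e/n$. Each $T$ has at most $CD^3$ children, so
\[
\dim V\leq(Cn)^{Cl_0}\exp\Big(Cd\sum_{l\geq0}2^{-l}\Big)\leq e^{Cd}.
\]
In the last step we used $l_0\leq C\log n$ and $\log^2n\leq Cn^{1/3}\leq Cd$.

Let $Q:V\to E$ be a projection, and let $T\in\mathcal T_l$ with $l<l_0$. By Lemma \ref{sketch}, $T$ has a child $\tilde T$ with $\sqrt{2n}\,QT'(B^D)\subset Q\tilde T(B^k)$. By Lemma \ref{sine} and \eqref{markov}, the symmetric convex set
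\[
K=\{\theta\in B^k:\ 4^lQT\theta\in2Q\W+Q\tilde T(B^k)\}
\]
has volume at least $\frac12|B^k|$. A maximal packing argument gives
\[
\cN(B^k,2^lK)\leq\frac{|B^k+2^{l-1}K|}{|2^{l-1}K|}\leq2(1+2^{1-l})^k .
\]
Hence $QT(B^k)$ is covered by at most $2(1+2^{1-l})^k$ translates of $2^{1-l}Q\W+Q\tilde T(B^k)$. We iterate this, starting from $T_0$. The members of $\mathcal T_{l_0}$ map $B^k$ into $\W$. It follows that $QT_0(B^k)=(d/\sqrt n)B^n$ is covered by at most $2^{l_0}e^{4k}\leq C^n$ translates of $5Q\W$. So $|Q\W|^{1/n}\geq cd/n$, and again $\Theta(\W,E)\geq cd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The lower bound follows from Propositions \ref{reduction} and \ref{theta-upper}. For the upper bound, let $d=c_1\min\{\sqrt n,\log(2+m/n)\}$, where $c_1\leq c_0$ is a small universal constant. If $d<1$, then $\Theta_{n,m}\geq1>d$. If $d\geq1$ and $c_1$ is small enough, then $m\geq n$ and
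\[
ne^{Cd}\leq n\sqrt{2+m/n}\leq n+m .
\]
So $\Theta_{n,m}\geq cd$, by Proposition \ref{theta-lower} and the monotonicity of $\Theta_{n,m}$ in $m$. In both cases Proposition \ref{reduction} gives $\kappa_{n,m}\leq C/d$.
\end{proof}

\end{document}
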